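\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,marginratio={1:1},scale={0.72,0.74}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title[The upward Wiener-Hopf factor determines the distribution]
{A short proof that the upward, space-time Wiener-Hopf factor determines the distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The upward, space-time Wiener-Hopf factor $\chi_+$ of a probability distribution $\mu$ on $\R$ carries the same
information as the restrictions to $[0,\infty)$ of the convolution powers $\mu^{*n}$, $n\ge1$. Chaumont and Doney showed that
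$\chi_+$ determines $\mu$ under assumptions of exponential moments, complete monotonicity or analyticity. Kwa\'snicki then
proved by complex analysis that the condition $\mu(0,\infty)>0$ is enough.

We give a one-page, real-variable proof of this general result. It consists of an algebraic identity, one orthogonal projection in
$L^2(\R)$ and the uniqueness theorem for Laplace transforms. We then recover the cases where two convolution powers suffice,
as well as the corresponding results for L\'evy processes and signed measures.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $\mathcal{M}_1$ denote the set of probability measures on $\R$. Given $\mu\in\mathcal{M}_1$, consider a random walk $(S_n)$
which starts from $0$ and whose steps have law $\mu$. Write $\tau_+$ and $\tau_-$ for the first times $n\ge1$ at which $S_n\ge0$
and $S_n<0$, respectively, and set
\[\chi_\pm(s,it)=\e\left(s^{\tau_\pm}e^{itS_{\tau_\pm}}\ind_{\{\tau_\pm<\infty\}}\right),\qquad s\in[0,1),\ t\in\R.\]
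These are the upward and downward space-time Wiener-Hopf factors of $\mu$. They are linked to its characteristic function $\varphi$ by
\[1-s\varphi(t)=[1-\chi_-(s,it)][1-\chi_+(s,it)],\]
so that together they determine $\mu$. Chaumont and Doney \cite{cd} asked whether the factor $\chi_-$ can be dispensed with.

This is really a question about convolution powers. Indeed, by the classical formula
\begin{equation}\label{baxter}
1-\chi_+(s,it)=\exp\left(-\sum_{n\ge1}\frac{s^n}n\int_{[0,\infty)}e^{itx}\,\mu^{*n}(dx)\right),
\end{equation}
see \cite{fe}, XVIII.3, two distributions have the same upward factor if and only if their $n$-th convolution powers agree on
$[0,\infty)$ for every $n\ge1$. We keep the notation of \cite{cd} for the distributions for which the answer is positive.

\begin{definition}
A distribution $\mu\in\mathcal{M}_1$ belongs to the class $\mathscr{C}$ if no other element of $\mathcal{M}_1$ has the same
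upward factor. Equivalently, the only $\nu\in\mathcal{M}_1$ such that $\nu^{*n}=\mu^{*n}$ on $[0,\infty)$ for all $n\ge1$ is $\nu=\mu$.
\end{definition}

The main result of \cite{cd} is that $\mu\in\mathscr{C}$ when $\mu$ has suitable exponential moments, or when it satisfies a condition of
complete monotonicity or of analyticity on the positive half-line. Our purpose is to give a short proof of the following
statement, which covers all these cases at once. It was conjectured in \cite{cd} and established by Kwa\'snicki \cite{kw}.\\

\noindent{\bf Theorem.} {\it Every $\mu\in\mathcal{M}_1$ such that $\mu(0,\infty)>0$ belongs to $\mathscr{C}$.}\\

The whole proof is in Section \ref{main}, and the remaining sections are complements. In Section \ref{two} we recover the
refinements of \cite{cd} in which only $\mu$ and $\mu^{*2}$ are given on the half-line. Section \ref{levy} deals with L\'evy processes
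and Section \ref{signed} with signed measures, which is the generality of \cite{kw}.

The question goes back to Vigon \cite{vi}, Section 4.5, who raised it for L\'evy processes. In the language of measures, the theorem
had been announced earlier by Ostrovski\u{\i} and Ulanovski\u{\i}, and the latter had published a proof which contains a gap; this history
is related in \cite{kw}. Pawlewicz \cite{pa} obtained a multidimensional analogue from Titchmarsh's convolution theorem, under an
assumption which on the line means that the supports are bounded above.

The only previous complete proof of the general case that we know of is the one in \cite{kw}, and we follow its division into two steps.
Our Lemmas \ref{alg} and \ref{proj} are reformulations of lemmas proved there, and it is their proofs which are different.
The first step is obtained in \cite{kw} from a binomial expansion and two nested inductions; here it is read off from one identity.
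The second step is the difficult one. In \cite{kw} it rests on a meromorphic continuation across the real axis, on the factorization of
functions of the Nevanlinna class, with a separate study of the Blaschke, outer and singular factors, and on the theorems of
Painlev\'e and Liouville. We replace all of this by the projection of an exponential function onto a translation invariant subspace
of $L^2(\R)$. The device is a classical one: it comes from Helson and Lowdenslager's approach to the invariant subspace theorems of
Beurling \cite{beu} and Lax \cite{la}, see \cite{he}. Lemma \ref{proj} is also close in spirit to Wermer's maximality
theorem \cite{we,sw}. None of these theorems is used below.

\section{When $\mu$ charges the positive half-line}\label{main}

\subsection{Two lemmas}

Let $\mathcal{N}$ be the set of finite signed measures on $\R$ whose restriction to $(0,\infty)$ is zero. It is a vector space
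and it is stable under convolution. We set $\mu^{*0}=\delta_0$.

\begin{lemma}\label{alg}
Let $\mu,\nu$ be finite signed measures such that $\mu^{*n}=\nu^{*n}$ on $(0,\infty)$ for $n=1,\dots,N$, and set $\sigma=\mu-\nu$.
Then $\sigma*\mu^{*(n-1)}\in\mathcal{N}$ for $n=1,\dots,N$.
\end{lemma}
\begin{proof}
Let us write convolution as a product. Subtracting $\mu^n-\nu^n=\sigma\sum_{k=0}^{n-1}\nu^k\mu^{n-1-k}$ from
$n\sigma\mu^{n-1}=\sigma\sum_{k=0}^{n-1}\mu^k\mu^{n-1-k}$, we obtain
\begin{equation}\label{newton}
n\,\sigma\mu^{n-1}=(\mu^n-\nu^n)+\sum_{k=1}^{n-1}(\mu^k-\nu^k)\,\sigma\mu^{n-1-k}.
\end{equation}
Since $\mu^k-\nu^k\in\mathcal{N}$ for $k\le N$, the result follows by induction on $n$.
\end{proof}

We now work in the real Hilbert space $L^2(\R)$, with the translations $\theta_tf(x)=f(x+t)$. If $\rho$ is a finite signed measure,
then $f\mapsto\rho*f$ is a bounded operator on this space. It commutes with translations and, by Fubini's theorem,
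\begin{equation}\label{fub}
\langle\theta_t(\rho*f),f\rangle=\int_\R\langle\theta_{t-x}f,f\rangle\,\rho(dx),\qquad t\in\R.
\end{equation}

\begin{lemma}\label{proj}
Let $\mu\in\mathcal{M}_1$ satisfy $\mu(0,\infty)>0$. If $\sigma$ is a finite signed measure such that $\sigma*\mu^{*n}\in\mathcal{N}$
for all $n\ge0$, then $\sigma=0$.
\end{lemma}
\begin{proof}
Consider the closed subspace
\[V=\{f\in L^2(\R):\mu^{*n}*f=0\mbox{ a.e. on }(0,\infty),\mbox{ for all }n\ge0\}.\]
If $f\in V$, then $f$ vanishes a.e. on $(0,\infty)$, $\mu*f\in V$, and $\theta_tf\in V$ for $t\ge0$.

Fix $\lambda>0$, set $h(x)=e^{\lambda x}\ind_{\{x\le0\}}$ and let $g$ be the orthogonal projection of $h$ onto $V$.
For $f\in V$ and $t\ge0$, we have
$\langle\theta_tf,h\rangle=\int_{-\infty}^tf(y)e^{\lambda(y-t)}\,dy=e^{-\lambda t}\langle f,h\rangle$.
As $f$ and $\theta_tf$ both lie in $V$, we may replace $h$ by $g$:
\begin{equation}\label{eigen}
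\langle\theta_tf,g\rangle=e^{-\lambda t}\langle f,g\rangle,\qquad f\in V,\ t\ge0.
\end{equation}
First take $f=g$ in (\ref{eigen}). Since $\langle\theta_tg,g\rangle$ is an even function of $t$, we get
\begin{equation}\label{cov}
\langle\theta_tg,g\rangle=e^{-\lambda|t|}\|g\|^2,\qquad t\in\R.
\end{equation}
Then take $f=\mu*g$ in (\ref{eigen}) and compute both sides by means of (\ref{fub}) and (\ref{cov}). This gives
\begin{equation}\label{key}
\|g\|^2\int_\R\left(e^{-\lambda|t-x|}-e^{-\lambda(t+|x|)}\right)\mu(dx)=0,\qquad t\ge0.
\end{equation}
For $t=1$, the integrand is zero when $x\le0$ and strictly positive when $x>0$. Since $\mu(0,\infty)>0$, it follows that $g=0$,
that is, $h$ is orthogonal to $V$.

On the other hand, $\sigma*h\in V$, because $h$ and the measures $\sigma*\mu^{*n}$ are all carried by $(-\infty,0]$.
Using (\ref{fub}) with $t=0$ and the fact that $\sigma\in\mathcal{N}$, we obtain
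\[0=\langle\sigma*h,h\rangle=\frac1{2\lambda}\int_{(-\infty,0]}e^{\lambda x}\,\sigma(dx).\]
This holds for every $\lambda>0$. A finite measure on a half-line is determined by its Laplace transform, see \cite{fe}, XIII.1,
so the positive and negative parts of $\sigma$ are equal and $\sigma=0$.
\end{proof}

\subsection{The class $\mathscr{C}$}

\begin{theorem}\label{thm}
Let $\mu,\nu\in\mathcal{M}_1$. If $\mu(0,\infty)>0$ and $\mu^{*n}=\nu^{*n}$ on $(0,\infty)$ for all $n\ge1$, then $\mu=\nu$. Moreover,
\[\mathscr{C}=\{\mu\in\mathcal{M}_1:\mu(0,\infty)>0\}\cup\{\delta_0\}.\]
\end{theorem}
\begin{proof}
By Lemma \ref{alg}, the measure $\sigma=\mu-\nu$ satisfies the assumption of Lemma \ref{proj}, hence it is zero.
It remains to consider the case where $\mu(0,\infty)=0$. The restriction of $\mu^{*n}$ to $[0,\infty)$ is then $p^n\delta_0$, with $p=\mu(\{0\})$.
It does not depend on how the mass $1-p$ is spread over $(-\infty,0)$, so that $\mu\in\mathscr{C}$ if and only if $p=1$.
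\end{proof}

\begin{remark}
Set $\phi(\lambda)=\int e^{\lambda x}\mu(dx)$. The exponential conditions in Theorems $2.1$ and $2.2$ of \cite{cd} are the following:
$\p(S_n<0)\le e^{-\alpha n}$ along a subsequence, for some $\alpha>0$; $\phi(\lambda)<1$ for some $\lambda<0$;
$1<\phi(\lambda)<\infty$ for some $\lambda>0$. All three fail when $\mu(0,\infty)=0$ and $\mu\ne\delta_0$. By Theorem $\ref{thm}$,
each of them therefore implies that $\mu\in\mathscr{C}$, and $\chi_+$ determines whether it holds.
The conditions of complete monotonicity and analyticity, which are recalled in Section $\ref{two}$, imply that $\mu(0,\infty)>0$.
\end{remark}

\begin{remark}
The standing assumption of \cite{cd}, that the support of $\mu$ meets $[0,\infty)$, has to be understood as $\mu(0,\infty)>0$, both in the
conjecture and in the result on downward skip free distributions. Indeed, $\frac12(\delta_0+\delta_{-1})$ and
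$\frac12(\delta_0+\delta_{-2})$ have the same upward factor.
\end{remark}

\begin{remark}
Formula $(\ref{newton})$ is an instance of Newton's identities, for the series $(1-s\nu)/(1-s\mu)=\exp\sum_{n\ge1}s^n(\mu^n-\nu^n)/n$.
Its case $n=2$ already appears in Ulanovski\u{\i}'s argument, as described in the last section of \cite{kw}.
\end{remark}

\section{When two convolution powers are enough}\label{two}

No fixed number of powers suffices in Theorem \ref{thm}: the first $N$ powers of $\frac12(\delta_1+\delta_{-N})$ and
$\frac12(\delta_1+\delta_{-N-1})$ agree on $[0,\infty)$. However, Theorems 3.1, 3.2 and 3.3 of \cite{cd} assert that two powers
suffice in the completely monotone, analytic and discrete monotone classes. For completeness we deduce these refinements from
Lemma \ref{alg}. Apart from this starting point, the arguments of this section are condensed forms of those of \cite{cd}.

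Let us call {\it M\"untz sequence} a strictly increasing sequence $(a_j)$ of positive numbers such that $\sum1/a_j=\infty$.
The zeros $z_j$ of a bounded holomorphic function on $\{\mathrm{Re}\,z>0\}$ which is not identically zero satisfy Blaschke's condition
$\sum\mathrm{Re}\,z_j/(1+|z_j|^2)<\infty$, see \cite{ga}, Chap.~II. Hence such a function cannot vanish along a M\"untz sequence.

\begin{theorem}\label{twothm}
Assume that $\mu\in\mathcal{M}_1$ satisfies one of the following conditions.
\begin{itemize}
\item[$(a)$] For some $a\ge0$, $\mu$ has density $f(t)=\int_{(0,\infty)}e^{-ut}\,m(du)$ on $(a,\infty)$, where $m$ is a positive
measure whose support contains a M\"untz sequence.
\item[$(b)$] $\mu$ has density $f(t)=\int_\R e^{iut}k(u)\,du$ on $(0,\infty)$, where
$\sup_{n\ge0}\frac1{n!}\int_\R|u|^n|k(u)|\,du<\infty$ and there is no nonempty open interval on which $k=0$ a.e.
\item[$(c)$] The restriction of $\mu$ to $(0,\infty)$ is carried by the integers and $\mu(\{n\})=\int_{[0,1]}r^n\,m(dr)$ for $n\ge1$,
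where $m$ is a finite positive measure whose support contains the points $e^{-a_j}$, for some M\"untz sequence $(a_j)$.
\end{itemize}
If $\nu\in\mathcal{M}_1$ satisfies $\nu=\mu$ and $\nu^{*2}=\mu^{*2}$ on $(0,\infty)$, then $\nu=\mu$.
\end{theorem}
\begin{proof}
Set $\sigma=\mu-\nu$. By Lemma \ref{alg}, both $\sigma$ and $\sigma*\mu$ belong to $\mathcal{N}$.

$(a)$ The function $L(z)=\int e^{zx}\,\sigma(dx)$ is bounded and holomorphic on $\{\mathrm{Re}\,z>0\}$. For $t>a$, Fubini's theorem gives
\[0=\sigma*\mu(t,\infty)=\int_{(-\infty,0]}\mu(t-x,\infty)\,\sigma(dx)=\int_{(0,\infty)}e^{-ut}\,\frac{L(u)}u\,m(du).\]
By uniqueness of Laplace transforms, $L=0$ $m$-a.e. By continuity, $L$ vanishes along a M\"untz sequence. Hence $L\equiv0$ and $\sigma=0$.

$(b)$ Set $\hat\sigma(u)=\int e^{-iux}\,\sigma(dx)$ and $\Psi(t)=\int_\R e^{iut}k(u)\hat\sigma(u)\,du$. For $t>0$ we have
$\Psi(t)=\int f(t-x)\,\sigma(dx)$, which is a density of $\sigma*\mu$ on $(0,\infty)$, so that $\Psi=0$ a.e. on this half-line.
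Our assumption implies that $\int e^{|u|/2}|k(u)|\,du<\infty$. Thus $\Psi$ is holomorphic in the strip $|\mathrm{Im}\,t|<1/2$ and it
vanishes identically. Consequently $k\hat\sigma=0$ a.e., the open set $\{\hat\sigma\ne0\}$ is empty, and $\sigma=0$.

$(c)$ Fix a Borel set $B\subset(0,1]$ and put $G(r)=\sum_{l\ge1}\sigma(B-l)r^l$, a series whose coefficients are absolutely summable.
For every integer $n\ge0$,
\[0=\sigma*\mu(B+n)=\sum_{l\ge1}\sigma(B-l)\,\mu(\{n+l\})=\int_{[0,1]}r^nG(r)\,m(dr).\]
By Weierstrass' theorem, $G=0$ $m$-a.e., hence on the support of $m$. The bounded holomorphic function $z\mapsto G(e^{-z})$ therefore
vanishes along $(a_j)$, so that $\sigma(B-l)=0$ for all $l\ge1$. As $B$ is arbitrary, $\sigma=0$.
\end{proof}

\section{When $\mu$ comes from a L\'evy process}\label{levy}

Let $(X_t,\,t\ge0)$ be a real L\'evy process started from $0$. Denote by $\mu_t$ the law of $X_t$ and set $\mu=\mu_1$.
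The role of $\chi_+$ is now played by the Laplace exponent $\kappa_+$ of the upward ladder process. It is given by Fristedt's formula,
\begin{equation}\label{fristedt}
\kappa_+(\alpha,\beta)=c\,\exp\left(\int_0^\infty\frac{dt}t\int_{[0,\infty)}(e^{-t}-e^{-\alpha t-\beta x})\,\mu_t(dx)\right),
\qquad\alpha,\beta>0,
\end{equation}
where $c>0$ is a normalizing constant, see \cite{be}, Chap.~VI. As observed in \cite{cd} and \cite{kw}, the result for random walks
answers Vigon's question.

\begin{theorem}\label{levythm}
If $\p(X_1>0)>0$, then the law of $X$ is determined by $\kappa_+$.
\end{theorem}
\begin{proof}
From (\ref{fristedt}),
\[\frac{\partial}{\partial\alpha}\log\kappa_+(\alpha,\beta)=\int_0^\infty\int_{[0,\infty)}e^{-\alpha t-\beta x}\,\mu_t(dx)\,dt,\]
so that $\kappa_+$ determines the measure $\mu_t(dx)\,dt$ on $(0,\infty)^2$. Since $t\mapsto\mu_t$ is weakly continuous, it determines
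the restriction of $\mu_t$ to $(0,\infty)$ for every $t>0$, and in particular that of $\mu_n=\mu^{*n}$ for $n\ge1$.
By Theorem \ref{thm} it determines $\mu$, and hence the law of $X$.
\end{proof}

\noindent The assumption holds as soon as $X$ has positive jumps or a Gaussian component. Theorem \ref{levythm} thus covers the completely
monotone L\'evy tails of Theorem 4.1 in \cite{cd}, and the processes without negative jumps of Theorem 4.2 therein, deterministic
drifts being left aside.

\section{More general measures}\label{signed}

The positivity of $\mu$ was used only once in Section \ref{main}, in order to deduce from (\ref{key}) that $g=0$. Differentiating (\ref{key})
instead, we obtain the full statement of \cite{kw}.

\begin{theorem}
Let $\mu,\nu$ be finite signed measures on $\R$ such that $\mu^{*n}=\nu^{*n}$ on $(0,\infty)$ for all $n\ge1$. If the restriction of
$\mu$ to $(0,\infty)$ is not zero, then $\mu=\nu$.
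\end{theorem}
\begin{proof}
Lemma \ref{alg} applies, and the proof of Lemma \ref{proj} is unchanged up to (\ref{key}). Suppose that $g\neq0$ and set
$F(t)=\int_\R e^{-\lambda|t-x|}\,\mu(dx)$. Then (\ref{key}) reads $F(t)=e^{-\lambda t}F(0)$ for $t\ge0$, so that $\lambda^2F-F''=0$ on
$(0,\infty)$. But $(\lambda^2-d^2/dt^2)\,e^{-\lambda|t|}=2\lambda\delta_0$ in the sense of distributions, whence $\lambda^2F-F''=2\lambda\mu$.
This contradicts the assumption on $\mu$. Therefore $g=0$ for every $\lambda>0$, and the last paragraph of the proof of Lemma \ref{proj}
shows that $\mu-\nu=0$.
\end{proof}

\end{document}
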